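\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[linesnumbered,algoruled,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ADAP}{\mathrm{ADAP}}
\newcommand{\NA}{\mathrm{NA}}
\allowdisplaybreaks

\begin{document}
\title{Non-Monotone Submodular Probing:\\ The Adaptivity Gap Is $1+\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much adaptivity can help in stochastic probing with a non-negative, non-monotone submodular objective. Under every prefix-closed probing constraint the adaptivity gap is at most $1+\sqrt2\approx 2.414$, and this constant is tight. The previous bounds were $40$ from above [Gupta, Nagarajan and Singla, SODA 2017] and $2$ from below [Bradac, Singla and Zuzic, APPROX/RANDOM 2019].
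\end{abstract}

\section{Introduction}

A function $f:2^V\to\R$ is \emph{submodular} when the gain $f(S\cup\{e\})-f(S)$ from a new element $e$ can only shrink as $S$ grows. Such functions model coverage, information and diversity. Several basic examples, cut functions among them, are not monotone\footnote{Monotone means that adding elements never decreases the value.}. In many applications one does not know in advance which elements are available: a sensor may be broken, or a candidate may turn down an offer. \emph{Stochastic probing} models this uncertainty. There are items with independent random outcomes of known distribution, and probing an item reveals which element it provides, if any. We probe a sequence of items that must belong to a given prefix-closed family\footnote{Every prefix of a feasible sequence is feasible. Examples include budgets, matroids, deadlines, precedence constraints and bounds on the length of a tour.}. We then keep any subset $S$ of the revealed elements and receive $f(S)$.

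An optimal strategy chooses each probe in light of the earlier outcomes, and its decision tree may be exponentially large. The usual remedy is to optimize over \emph{non-adaptive} strategies, which fix all probes in advance. The cost of this restriction is the \emph{adaptivity gap} $\ADAP/\NA$, the ratio between the best adaptive and the best non-adaptive expected values. Gupta, Nagarajan and Singla~\cite{GNS17} showed that, under any prefix-closed constraint, the gap is at most $3$ for monotone submodular functions and at most $40$ for non-monotone ones. Bradac, Singla and Zuzic~\cite{BSZ19} then settled the monotone case, where the answer is $2$. To our knowledge, the non-monotone case has remained between $2$ and $40$, and it was not known whether it differs from the monotone case at all. We show that it does, and we find the exact constant.

\begin{theorem}\label{thm:main}
For every non-negative submodular function and every prefix-closed constraint, $\ADAP\le(1+\sqrt2)\cdot\NA$. No smaller constant has this property.
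\end{theorem}

We prove a more precise statement. Let $q_e$ be the probability that element $e$ is the outcome of its item, and let $R$ be the random set of all outcomes. Call an item \emph{Bernoulli} if it has only one possible element. Define
\[
 r(q)=\frac{q(1-2q)}{1-q}\quad\text{for } 0\le q\le \tfrac12,
 \qquad r(q)=0\quad\text{for } \tfrac12<q\le1 .
\]

\begin{theorem}\label{thm:refined}
\begin{enumerate}
\item[(a)] Consider any instance, and let $\alpha=\max_e r(q_e)$. There are a feasible sequence of items and a fixed set $L$ of elements of these items such that $\Ex[f(R\cap L)]\ge\frac{1-\alpha}{2}\cdot\ADAP$.
\item[(b)] Let $0<q\le1-1/\sqrt2$ and $\gamma>0$. There is an instance with Bernoulli items, probabilities at most $q$ and a down-closed constraint\footnote{Feasibility depends only on the set of probed items, and it is preserved under taking subsets.} for which $0<\NA\le\big(\frac{1-r(q)}{2}+\gamma\big)\cdot\ADAP$.
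\end{enumerate}
\end{theorem}

The function $r$ increases up to $q=1-1/\sqrt2$, where it attains its maximum $3-2\sqrt2$. Since $2/(2\sqrt2-2)=1+\sqrt2$, Theorem~\ref{thm:main} follows. We also obtain the exact worst-case gap when all probabilities are at most $q\le 1-1/\sqrt2$, namely $2(1-q)/(q^2+(1-q)^2)$.

The strategy in part (a) fixes in advance both what to probe and what to keep, and this has two consequences for Bernoulli items under a down-closed constraint. First, $L$ is then a feasible set and $g(S)=\Ex[f(R\cap S)]$ is non-negative and submodular. Hence a $\beta$-approximate maximizer of $g$ under the constraint earns at least $(\sqrt2-1)\beta\cdot\ADAP$. Second, the worst-case gap is also exactly $1+\sqrt2$ in the variant where every revealed element must be kept. Indeed, the strategy of part (a) can probe $L$ alone, and the adaptive strategy that we use for part (b) discards nothing.

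\subsection{Our techniques}

As in~\cite{GNS17,BSZ19}, we run the optimal decision tree on simulated outcomes and then probe the resulting path for real. Let $O$ be the set kept in the simulation, and let $T$ be built greedily from the real outcomes. At every step the simulated and the real outcome have the same distribution, so the marginal gains of $O$ can be charged to those of $T$. This gives $\Ex[f(O\cup T)]\le2\Ex[f(T)]$, which finishes the monotone case. For general $f$, the set $T$ may destroy the value of $O$. The standard defense is to subsample at a fixed rate $\rho$ (see, e.g., \cite{FHK17}), but the resulting bound $(1+1/\rho)/(1-\rho)$ is never below $3+2\sqrt2$.

We use instead the idea with which Ene and Nguy\~{\^{e}}n~\cite{EN16} went beyond $1/e$ for offline submodular maximization. They dampen a greedy process with an $\ell_\infty$ constraint. They observe that if the constraint is costly, then the undampened solution overlaps the optimum, and a second stage can recover the overlap. In probing, this dichotomy holds element by element. A cap on $\Pr[e\in T]$ costs nothing if $q_e$ is small. If $q_e$ is large and $e\in O$, then $e$ has a good chance of also being a real outcome, and we can simply add it to $T$. Each element recovered in this way helps twice, since its gain is added to our solution and no longer has to be charged to $T$. The rate $r(q_e)$ is the least one at which $T$ pays for what remains.

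The lower bound makes this analysis tight, and it has two ingredients. The first is a block in which following the outcomes lets an adaptive strategy avoid collecting redundant elements. A non-adaptive strategy could remove redundant elements after probing. We prevent this by averaging the objective over a random coloring, which hides which elements duplicate each other. The second ingredient is a chain of blocks with geometrically growing weights, in which keeping an element that the chosen path assumed to be absent damages the next block.

\smallskip\noindent
{\bf Comparison with the work of \cite{EN16} and \cite{BSZ19}.}
The algorithm of~\cite{EN16} uses one cap for all coordinates, recovers the overlap with Double Greedy, and returns the better of two solutions. Here the rate depends on the element, a feature shared with the recent offline algorithms of~\cite{AL26,AD26}. Since we need only an existence proof, the second stage may consult $O$, and it adds the overlap on top of the dampened solution. The instance of~\cite{BSZ19} probes interchangeable elements of small probability until the first success. Our block interleaves many such searches in a hidden way. Our damage terms are a variant of the directed hyperedges used for offline hardness in~\cite{OV11}.

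\subsection{Related work}

Adaptivity gaps go back to the work of Dean, Goemans and Vondr\'ak on stochastic knapsack~\cite{DGV08}. For matroids and their intersections, they can be bounded through continuous relaxations, both for monotone objectives~\cite{AN16,GN13,ASW16} and for non-monotone ones~\cite{AW18}. These arguments are close to correlation gap bounds, which Chekuri and Livanos~\cite{CL21} studied for non-monotone functions in terms of the largest probability. General prefix-closed constraints have no useful relaxation, and this led to the direct analysis of decision trees in~\cite{GNS16,GNS17,BSZ19}. For the wider class of subadditive objectives, Li, Liu and Zhang~\cite{LLZ25} proved a polylogarithmic gap. The offline ratio of~\cite{EN16} has since been improved several times; see~\cite{BF24,AL26,AD26}.

\section{Preliminaries}

The finite ground set $V$ is partitioned into sets $V_i$, one for each item $i$. The outcome of item $i$ lies in $V_i\cup\{\bot\}$, where $\bot$ means that the item provides nothing. It equals $e\in V_i$ with probability $q_e>0$, and different items are independent. An element is \emph{active} if it is the outcome of its item, so $R$ is the set of active elements.

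Randomization does not help either kind of strategy. We therefore view an adaptive strategy as a decision tree. Each internal node names an item, which does not appear at any of its ancestors, and has one child for each outcome. Each leaf names a subset of the elements revealed on the way to it.

Throughout, $f:2^V\to\R_+$ is submodular. We write $f_S(e)=f(S\cup\{e\})-f(S)$, $x^+=\max\{x,0\}$ and $r_e=r(q_e)$. We use the standard inequality $f(S\cup S')-f(S)\le\sum_{e\in S'\setminus S}f_S(e)$ and the following facts.

\begin{claim}\label{cl:rate}
For $q\in(0,1]$ we have $0\le r(q)\le q$ and $1-2q+r(q)\le r(q)/q$. The function $r$ is increasing on $[0,1-1/\sqrt2]$, and its maximum is $r(1-1/\sqrt2)=3-2\sqrt2$.
\end{claim}
\begin{proof}
For $q>1/2$ both inequalities are immediate. For $q\le1/2$ the first follows from $0\le1-2q\le1-q$, and the second holds with equality. In this range $r(q)=1+2q-1/(1-q)$, whose derivative is $2-1/(1-q)^2$.
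\end{proof}

\begin{claim}\label{cl:product}
Let $A,B\subseteq V$ be disjoint, let $n\ge\max\{|A|,1\}$, and let $c:2^B\to\R_+$ be monotone and submodular. Then $S\mapsto(1-|S\cap A|/n)\,c(S\cap B)$ is non-negative and submodular.
\end{claim}
\begin{proof}
Both factors are non-negative. The marginal gain of $e\in A\setminus S$ is $-c(S\cap B)/n$, and that of $e\in B\setminus S$ is $(1-|S\cap A|/n)\,c_{S\cap B}(e)$. Both are non-increasing in $S$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.2]{BFNS14}}]\label{lem:sampling}
Let $g:2^V\to\R_+$ be submodular. If a random set $T$ contains each element with probability at most $\alpha$, not necessarily independently, then $\Ex[g(T)]\ge(1-\alpha)g(\emptyset)$.
\end{lemma}

\section{The algorithm}\label{sec:algorithm}

Algorithm~\ref{alg:main} turns an optimal decision tree into a randomized non-adaptive strategy. It serves to prove that a good strategy exists, so its running time plays no role. There are three independent sources of randomness:
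\begin{itemize}
\item the set $R$ of real outcomes;
\item a vector $X=(X_i)$ of simulated outcomes, distributed like the real ones;
\item a set $C\subseteq V$ that contains each $e$ independently with probability $r_e/q_e$.
\end{itemize}
The set $C$ implements the dampening, since $\Pr[e\in R\cap C]=r_e$. The expectations in the algorithm are taken over $R$ and $C$ with $X$ fixed. Hence the numbers $a_e,b_o$ and the sets $G_j,H_j$ are functions of $X$ alone, and no real outcome is consulted before the last line.

\begin{algorithm}[t]
\caption{Non-adaptive strategy from a decision tree}\label{alg:main}
Run the tree on $X$. Let $i_1,\dots,i_\ell$ be the items it probes and $O$ the set it keeps\;
$G_0=H_0=\emptyset$\;
\BlankLine
\tcp{Dampened greedy stage}
\For{$j=1,\dots,\ell$}{
  $a_e=\Ex[f_{T_{j-1}}(e)\mid X]$ for each $e\in V_{i_j}$, where $T_{j-1}$ denotes $R\cap C\cap G_{j-1}$\;
  $G_j=G_{j-1}\cup\{e\in V_{i_j}: a_e>0\}$\;
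}
\BlankLine
\tcp{Recovery stage}
Let $T=T_\ell$ denote $R\cap C\cap G_\ell$\;
\For{$j=1,\dots,\ell$}{
  $H_j=H_{j-1}$ and $o=X_{i_j}$\;
  \If{$o\in O$}{
    $b_o=\Ex[f_{W_o}(o)\mid X]$, where $W_o$ denotes $(T\setminus V_{i_j})\cup(R\cap H_{j-1})$\;
    \lIf{$b_o>0$}{add $o$ to $H_j$}
  }
}
\BlankLine
$H=H_\ell$ and $L=(C\cap G_\ell)\cup H$\;
Probe $i_1,\dots,i_\ell$ and keep $Z=R\cap L$\;
\end{algorithm}

The probed sequence is a path of the tree, so it is feasible. The kept set is $Z=T\cup(R\cap H)$, with $H\subseteq O$. Finally, $\Ex[f(O)]=\ADAP$.

\section{The analysis}\label{sec:analysis}

This section proves Theorem~\ref{thm:refined}(a). The analyses of $T$ and $Z$ are linked by the quantity
\[
 D=\sum_{o\in O}\frac{r_o}{q_o}\,a_o^+ ,
\]
which is a function of $X$. Subsection~\ref{sec:T} adapts the usual comparison between simulated and real outcomes. The new step is in Subsection~\ref{sec:Z}.

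\subsection{Analysis of the solution $T$}\label{sec:T}

\begin{theorem}\label{thm:T}
We have $\Ex[f(T)]\ge\Ex[D]$ and $\Ex[f(O\cup T)]\ge(1-\alpha)\cdot\ADAP$.
\end{theorem}
\begin{proof}
By induction on $j$, the set $G_j$ and the numbers $a_e$ for $e\in V_{i_j}$ are determined by $i_1,\dots,i_j$. They are therefore determined by the $j$-th node $v$ that the simulation visits. Write $i(v)$ for the item at $v$, $a_{v,e}$ for these numbers, and $\pi_v$ for the probability that the simulation visits $v$.

Fix $X$. The set $T_j\setminus T_{j-1}$ has at most one element. It equals $\{e\}$, for $e\in V_{i_j}$, with probability $r_e$ if $a_e>0$ and with probability $0$ otherwise. This event is independent of $T_{j-1}$, and so
\[
 \Ex[f(T_j)-f(T_{j-1})\mid X]=\sum_{e\in V_{i_j}}r_e\,a_e^+ .
\]
Summing over $j$, averaging over $X$ and using $f(\emptyset)\ge0$, we get
\[
 \Ex[f(T)]\ge\sum_v\pi_v\sum_{e\in V_{i(v)}}r_e\,a_{v,e}^+ .
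\]
On the other hand, every element of $O$ is the simulated outcome at a visited node, and the event that $v$ is visited is independent of $X_{i(v)}$. Thus
\[
 \Ex[D]\le\sum_v\pi_v\sum_{e\in V_{i(v)}}q_e\cdot\frac{r_e}{q_e}\,a_{v,e}^+ ,
\]
and the first inequality follows.

For the second inequality, fix $X$ again. The set $O$ is now fixed, and each element $e$ lies in $T$ with probability at most $r_e\le\alpha$. Apply Lemma~\ref{lem:sampling} to $g(S)=f(O\cup S)$ and average over $X$.
\end{proof}

\subsection{Analysis of the solution $Z$}\label{sec:Z}

\begin{theorem}\label{thm:Z}
We have $2\,\Ex[f(Z)]\ge\Ex[f(O\cup T)]+\Ex[f(T)]-\Ex[D]$.
\end{theorem}

Since $T\subseteq Z\subseteq O\cup T$, the theorem says that the recovery stage goes half of the way from $f(T)$ to $f(O\cup T)$, up to an error of $D/2$. We compute the part of the way that it covers, and then bound the part that it misses.

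For the rest of this subsection we fix $X$, and all expectations are over $R$ and $C$. Consider $o\in O$, say $o=X_{i_j}$. The set $W_o$ has two properties.
\begin{enumerate}
\item[(P1)] It is disjoint from $V_{i_j}$, and $T_{j-1}\subseteq W_o\subseteq Z$.
\item[(P2)] It is independent of the pair $(R\cap V_{i_j},\,C\cap V_{i_j})$.
\end{enumerate}
Property (P1) is immediate. Property (P2) holds because $G_\ell$ and $H_{j-1}$ are fixed sets, so that $W_o$ is a function of $R\setminus V_{i_j}$ and $C\setminus V_{i_j}$. This is why the algorithm uses expected marginal gains rather than realized ones. By (P1) and submodularity, $b_o\le a_o$. In particular,
\begin{equation}\label{eq:ab}
 0<b_o\le a_o\quad\text{and}\quad o\in G_\ell\qquad\text{for every }o\in H .
\end{equation}

\begin{lemma}\label{lem:gain}
$\Ex[f(Z)-f(T)]=\sum_{o\in H}(q_o-r_o)\,b_o$.
\end{lemma}
\begin{proof}
We have
\[
 f(Z)-f(T)=\sum_{j=1}^{\ell}\Big(f\big(T\cup(R\cap H_j)\big)-f\big(T\cup(R\cap H_{j-1})\big)\Big).
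\]
The $j$-th term is zero unless $o=X_{i_j}$ belongs to $H$ and to $R\setminus T$. Suppose that $o\in H$. By~\eqref{eq:ab}, the event $o\in R\setminus T$ is the same as the event $o\in R\setminus C$, which has probability $q_o-r_o$. When it occurs, $T\cap V_{i_j}=\emptyset$, because $o$ is the only active element of its item. The $j$-th term then equals $f_{W_o}(o)$. By (P2) the event is independent of $W_o$, so the term has expectation $(q_o-r_o)b_o$.
\end{proof}

\begin{lemma}\label{lem:loss}
$\Ex[f(O\cup T)-f(Z)]\le\sum_{o\in H}(1-q_o)\,b_o$.
\end{lemma}
\begin{proof}
Note that $O\cup T=O\cup Z$. By submodularity and (P1),
\[
 f(O\cup T)-f(Z)\le\sum_{o\in O\setminus Z}f_Z(o)\le\sum_{o\in O}\one[o\notin Z]\,f_{W_o}(o).
\]
By (P2), the event $o\notin Z$ is independent of $W_o$, so the term of $o$ has expectation $\Pr[o\notin Z]\cdot b_o$. If $o\notin H$, then $b_o\le0$ and we can drop the term. If $o\in H$, then $o\notin Z$ exactly when $o\notin R$, which has probability $1-q_o$.
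\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
We subtract the identity of Lemma~\ref{lem:gain} from the inequality of Lemma~\ref{lem:loss}:
\begin{align*}
 \Ex[f(O\cup T)-2f(Z)+f(T)]
 &\le\sum_{o\in H}(1-2q_o+r_o)\,b_o\\
 &\le\sum_{o\in H}\frac{r_o}{q_o}\,b_o &&\text{(by Claim~\ref{cl:rate} and $b_o>0$)}\\
 &\le D &&\text{(by \eqref{eq:ab}).}
\end{align*}
This holds for every $X$, and averaging over $X$ gives the theorem.
\end{proof}

\subsection{Combining the two bounds}

By Theorems~\ref{thm:T} and~\ref{thm:Z},
\[
 2\,\Ex[f(R\cap L)]=2\,\Ex[f(Z)]\ge\Ex[f(O\cup T)]\ge(1-\alpha)\cdot\ADAP .
\]
The probed sequence and the set $L$ are functions of $(X,C)$, which is independent of $R$. Fixing the best value of $(X,C)$ proves Theorem~\ref{thm:refined}(a).

\section{The lower bound}\label{sec:lower}

This section proves Theorem~\ref{thm:refined}(b). All items are Bernoulli, so we identify each item with its element.

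\subsection{A single block}

The block $B(q,k)$ has a parameter $q\in(0,1)$ and a large integer parameter $k$. Let $p=1-q$, $n_1=\lceil qk^3\rceil$ and $n_0=\lceil pk^3\rceil$. The \emph{nodes} of the block are the binary strings, including the empty one, with fewer than $n_1$ ones and fewer than $n_0$ zeros. Each node is an item that is active with probability $q$.

An \emph{exit} is a string $\sigma$ that is not a node, but all of whose proper prefixes are nodes. These prefixes form the \emph{path} of $\sigma$. A node $v$ on the path is a \emph{$1$-node} if $v1$ is a prefix of $\sigma$, and a \emph{$0$-node} otherwise. Let $N_1(\sigma)$ and $N_0(\sigma)$ be the sets of $1$-nodes and $0$-nodes. Their sizes are at most $n_1$ and $n_0$, respectively. For a set $S$, let
\[
 w_\sigma(S)=|S\cap N_0(\sigma)|/n_0\in[0,1].
\]

Give every node $v$ an independent, uniformly random color $\chi(v)\in\{1,\dots,k^2\}$. The \emph{label} of $v$ is the pair $(\chi(v),v')$, where $v'$ is the longest node such that $v'1$ is a prefix of $v$ and $\chi(v')=\chi(v)$. If there is no such node, the label is $(\chi(v),\bot)$. For a set $S$ of nodes, define
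\[
 c(S)=\frac1{n_1}\,\Ex_\chi[\text{number of distinct labels in }S].
\]
The coloring is used only in this definition and is not part of the outcomes. The function $c$ is a non-negative combination of coverage functions. It is therefore monotone and submodular, with $c(\emptyset)=0$.

The next lemma says that following the outcomes earns almost $1$ without keeping any $0$-node. On a path fixed in advance, the value is governed by the fraction $t$ of $0$-nodes kept, through the increasing function
\[
 \phi_q(t)=1-\frac{pq}{q+pt}.
\]
Its proof is in Appendix~\ref{app:block}.

\begin{lemma}\label{lem:block}
For every fixed $q\in(0,1)$ there is a sequence $\delta_k\to0$ with the following properties.
\begin{enumerate}
\item[(a)] If the bits of the exit $\sigma$ are generated independently, each being $1$ with probability $q$, then $\Ex[c(N_1(\sigma))]\ge1-\delta_k$.
\item[(b)] For every fixed exit $\sigma$ there is a random variable $\Delta=\Delta(R)\ge0$ with $\Ex[\Delta]\le\delta_k$ such that every set $S$ of active nodes on the path of $\sigma$ satisfies
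\[
 c(S)\le\phi_q\big(\min\{w_\sigma(S),q\}\big)+\Delta .
\]
\end{enumerate}
\end{lemma}

\subsection{The instance}

Fix $q\in(0,1-1/\sqrt2]$ and set
\[
 p=1-q,\qquad \alpha=r(q),\qquad u=1-\alpha,\qquad \lambda=\frac{u}{2q}.
\]
By Claim~\ref{cl:rate}, $u\ge2\sqrt2-2>0.82$. Since $8q<2.35$, we have $\lambda>1$. We also fix a small $\eps\in(0,q]$ and large integers $m$ and $k$.

The ground set consists of disjoint blocks, arranged in a tree with levels $1,\dots,m+1$. Level $1$ has a single block. For $i\le m$, a new block of level $i+1$ is attached to each exit of each block of level $i$. The blocks of levels $1,\dots,m$ are copies of $B(q,k)$, and those of level $m+1$ are copies of $B(\eps,k)$.

A \emph{route} is a sequence $(\sigma_1,\dots,\sigma_{m+1})$, where $\sigma_1$ is an exit of the first block and $\sigma_{i+1}$ is an exit of the block attached to $\sigma_i$. A set of items is feasible if it is contained in the union of the $m+1$ paths of some route. This constraint is down-closed.

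For a block $B$, let $i(B)$ be its level, $c^B$ its function $c$, and $\sigma(B)$ the exit to which it is attached. The objective is
\[
 f(S)=\sum_B\lambda^{i(B)}\,\big(1-w_{\sigma(B)}(S)\big)\,c^B(S\cap B),
\]
where the factor $1-w_{\sigma(B)}(S)$ is omitted for the first block. By Claim~\ref{cl:product}, $f$ is non-negative and submodular.

\subsection{Analysis of the instance}

Let $\Lambda=\sum_{i=1}^{m+1}\lambda^i$, and let $\delta_k$ be the larger of the two error terms that Lemma~\ref{lem:block} gives for $q$ and for $\eps$. We use the potential
\[
 P(t)=-\frac{t-\alpha}{2}+\frac{(t-\alpha)^2}{8q}.
\]

\begin{theorem}\label{thm:instance}
We have $\ADAP\ge(1-\delta_k)\Lambda$ and $\NA\le(u/2+\eps+\delta_k)\Lambda+\lambda P(0)$.
\end{theorem}

Keeping more $0$-nodes raises the value of the current block and lowers the value of the next one. The growth rate $\lambda$ makes the two effects cancel, to first order, at $t=\alpha$. The following lemma shows that varying $t$ from level to level does not help either.

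\begin{lemma}\label{lem:potential}
For all $s,t\in[0,q]$, we have $(1-s)\,\phi_q(t)\le u/2+P(s)-\lambda P(t)$.
\end{lemma}
\begin{proof}
Let $d=t-\alpha$, $d'=s-\alpha$ and $\zeta=1-\phi_q(t)=pq/(q+pt)$. The definition of $\alpha$ gives $q+p\alpha=2pq$. Hence $\zeta=q/(2q+d)$, or equivalently $\zeta=\frac12-\frac{\zeta d}{2q}$. Using this identity twice,
\[
 \phi_q(t)=\frac12+\frac{\zeta d}{2q}=\frac12+\frac{d}{4q}-\frac{\zeta d^2}{4q^2}.
\]
Write $1-s=u-d'$. We multiply the second expression by $u$ and the first by $-d'$, and obtain
\[
 (1-s)\phi_q(t)=\frac u2+\frac{ud}{4q}-\frac{u\zeta d^2}{4q^2}-\frac{d'}2-\frac{\zeta dd'}{2q}.
\]
The right-hand side of the lemma is
\[
 \frac u2-\frac{d'}2+\frac{(d')^2}{8q}+\frac{ud}{4q}-\frac{ud^2}{16q^2}.
\]
It exceeds the left-hand side by
\[
 \frac{(d'+2\zeta d)^2}{8q}+\frac{d^2}{16q^2}\Big(u(4\zeta-1)-8q\zeta^2\Big).
\]
Since $0\le t\le q$ and $p>0.7$, we have $0.4<p/(1+p)\le\zeta\le1$. The last bracket is therefore at least $0.82(4\zeta-1)-2.35\zeta^2$. This concave function equals $0.116$ at $\zeta=0.4$ and $0.11$ at $\zeta=1$, so it is positive in between.
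\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Consider the adaptive strategy that starts at the empty string of the first block. After probing $v$, it moves to $v1$ if $v$ is active and to $v0$ otherwise. At an exit it enters the attached block, if there is one. It follows a route, and it keeps every active node that it probes. These are exactly the $1$-nodes of the route, so every factor $1-w_\sigma$ along the route equals $1$. By Lemma~\ref{lem:block}(a), its expected value is at least $(1-\delta_k)\Lambda$.

A non-adaptive strategy probes within a fixed route $(\sigma_1,\dots,\sigma_{m+1})$. Let $\Delta_i$ be the random variable that Lemma~\ref{lem:block}(b) gives for $\sigma_i$. Fix $R$, and let $S$ be any set of active nodes on the route. Put $t_0=0$ and $t_i=\min\{w_{\sigma_i}(S),q\}$ for $1\le i\le m$, so that $1-w_{\sigma_i}(S)\le1-t_i$. Blocks off the route contribute nothing to $f(S)$. For the last level we use $\phi_\eps(\eps)=1/(2-\eps)\le1/2+\eps$. Lemma~\ref{lem:block}(b) then gives
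\[
 f(S)\le\sum_{i=1}^m\lambda^i(1-t_{i-1})\,\phi_q(t_i)+\lambda^{m+1}\Big(\frac{1-t_m}2+\eps\Big)+\sum_{i=1}^{m+1}\lambda^i\Delta_i .
\]
By Lemma~\ref{lem:potential} and telescoping, the first sum is at most
\[
 \frac u2\sum_{i=1}^m\lambda^i+\lambda P(0)-\lambda^{m+1}P(t_m).
\]
Moreover, $(1-t_m)/2=u/2-(t_m-\alpha)/2\le u/2+P(t_m)$. The two terms with $P(t_m)$ cancel, and we are left with
\[
 f(S)\le\Big(\frac u2+\eps\Big)\Lambda+\lambda P(0)+\sum_{i=1}^{m+1}\lambda^i\Delta_i .
\]
The right-hand side does not depend on $S$. Taking the best $S$ and then the expectation over $R$ gives the bound on $\NA$.
\end{proof}

By Theorem~\ref{thm:instance},
\[
 \frac{\NA}{\ADAP}\le\frac{u/2+\eps+\delta_k+\lambda P(0)/\Lambda}{1-\delta_k}.
\]
The number $\lambda P(0)$ depends only on $q$, and $\Lambda>m$. We choose $\eps$ small, then $m$ large, and then $k$ large, so that the ratio is at most $u/2+\gamma$. Also $\NA>0$, since the first node alone has positive value. This proves Theorem~\ref{thm:refined}(b), and with it Theorem~\ref{thm:main}.

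\appendix

\section{Analysis of a single block}\label{app:block}

We prove Lemma~\ref{lem:block} with $\delta_k=O(k^{-1/2})$. The constants hidden in the $O$-notation depend only on $q$. Both parts use the following restatement of the definition of the labels.

\begin{claim}\label{cl:labels}
Let $v$ precede $\tilde v$ on the path of an exit. They have the same label if and only if they have the same color and no $1$-node of that color lies between them, counting $v$ but not $\tilde v$.
\end{claim}
\begin{proof}
The second component of the label of a node on the path is the last $1$-node of its color that strictly precedes it, or $\bot$ if there is none.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}(a)]
By Claim~\ref{cl:labels}, the $1$-nodes of a path have distinct labels under every coloring. Hence $c(N_1(\sigma))=|N_1(\sigma)|/n_1$. View $\sigma$ as a prefix of an infinite sequence of independent bits, and consider the first $k^3-k^2$ of them. By Chebyshev's inequality, with probability $1-O(1/k)$ the number of ones among these bits is within $\min\{p,q\}\,k^2/2$ of its mean. In that case they include fewer than $n_1$ ones and fewer than $n_0$ zeros, so they form a prefix of $\sigma$. It follows that $|N_1(\sigma)|\ge qk^3-2qk^2=(1-O(1/k))\,n_1$.
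\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}(b)]
We first define two error terms that depend on $R$ but not on $S$. The path of $\sigma$ has at most $n_0+n_1\le k^3+2$ nodes. Cut it into at most $k^2+2$ segments of at most $k$ consecutive nodes each, and let
\[
 E_1=\sum_{\text{segments }I}\Big|\sum_{v\in I\cap N_1(\sigma)}\big(\one[v\in R]-q\big)\Big|,
 \qquad
 E_2=\Big(\frac{|R\cap N_0(\sigma)|}{n_0}-q\Big)^+ .
\]
Bounding mean absolute deviations by standard deviations, and using $|N_0(\sigma)|\le n_0$, we get $\Ex[E_1]\le(k^2+2)\sqrt k$ and $\Ex[E_2]\le n_0^{-1/2}$.

Now fix $R$ and a set $S$ of active nodes on the path. We may assume that $S\neq\emptyset$. List the nodes of $N_1(\sigma)\cup S$ in path order as $v_1,\dots,v_N$. Put $\xi_j=1$ if $v_j$ is a $0$-node and $\xi_j=0$ otherwise. Let $A=|N_1(\sigma)|$ and $M=|S\cap N_0(\sigma)|$, so that $N=A+M$ and $\sum_j\xi_j=M$. Set $\eta=k^{-2}$ and define $y_1,\dots,y_{N+1}\in[0,1]$ by
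\[
 y_1=0,\qquad y_{j+1}=y_j+\eta(\xi_j-y_j).
\]

By Claim~\ref{cl:labels}, $v_j$ shares its label with an earlier node of $S$ if and only if the last of $v_1,\dots,v_{j-1}$ with the color of $v_j$ exists and is a $0$-node. Over the coloring, this happens with probability $\sum_{i<j}\xi_i\,\eta(1-\eta)^{j-1-i}=y_j$. We count each label at its first occurrence in $S$ and use $S\subseteq R$ to obtain
\begin{equation}\label{eq:count}
 n_1\,c(S)=\sum_{j:\,v_j\in S}(1-y_j)\le\sum_{j=1}^N\xi_j(1-y_j)+\sum_{j=1}^N(1-\xi_j)\,\one[v_j\in R]\,(1-y_j).
\end{equation}
We express both sums in terms of $Q=\sum_{j=1}^N(1-\xi_j)y_j$, and then we bound $Q$.

\paragraph{The first sum.} Summing the recurrence gives
\begin{equation}\label{eq:telescope}
 0\le\sum_{j=1}^N(\xi_j-y_j)=k^2y_{N+1}\le k^2 .
\end{equation}
Since $\xi_j(1-y_j)=(1-\xi_j)y_j+(\xi_j-y_j)$, the first sum on the right of~\eqref{eq:count} is at most $Q+k^2$.

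\paragraph{The second sum.} This sum equals
\[
 q(A-Q)+\sum_{j=1}^N(1-\xi_j)\big(\one[v_j\in R]-q\big)(1-y_j).
\]
The values $y_j$ of the nodes in one segment differ by at most $k\eta=1/k$. Replacing them by a common value in each segment changes the sum by at most $A/k$. Hence the second sum is at most $q(A-Q)+E_1+A/k$.

\paragraph{The bound on $Q$.} We have $y_{j+1}^2-y_j^2\le2\eta\,y_j(\xi_j-y_j)+\eta^2$. Summing over $j$ and using $y_1=0$ gives $\sum_jy_j(\xi_j-y_j)\ge-\eta N/2$. Let $\bar y$ be the average of $y_1,\dots,y_N$. By the concavity of $y(1-y)$,
\[
 Q=\sum_{j=1}^Ny_j(1-y_j)-\sum_{j=1}^Ny_j(\xi_j-y_j)\le N\bar y(1-\bar y)+\frac{\eta N}2 .
\]
By~\eqref{eq:telescope}, $|\bar y-M/N|\le k^2/N$. As $y(1-y)$ is $1$-Lipschitz on $[0,1]$, we conclude that
\[
 Q\le\frac{AM}{A+M}+k^2+\frac{\eta N}{2}.
\]

\paragraph{Combining the estimates.} Substituting the three estimates into~\eqref{eq:count}, and using $A\le N\le k^3+2$, we obtain
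\[
 n_1\,c(S)\le qA+p\,\frac{AM}{A+M}+E_1+O(k^2).
\]
The first two terms are non-decreasing in $A$, so we may replace $A$ by $n_1$. Write $w=w_\sigma(S)$, so that $M=wn_0$. Since $n_0/n_1=p/q+O(k^{-3})$,
\[
 c(S)\le q+p\cdot\frac{pw}{q+pw}+\frac{E_1}{n_1}+O(1/k)=\phi_q(w)+\frac{E_1}{n_1}+O(1/k).
\]
Finally, $S\subseteq R$ implies $w-\min\{w,q\}\le E_2$, and $\phi_q$ is $(1/q)$-Lipschitz on $[0,1]$. The lemma therefore holds with
\[
 \Delta=\frac{E_1}{n_1}+\frac{E_2}{q}+O(1/k),
\]
which does not depend on $S$ and has expectation $O(k^{-1/2})$, uniformly in $\sigma$.
\end{proof}

\end{document}
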